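\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{classical}{Theorem}
\renewcommand{\theclassical}{\Alph{classical}}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\inn}{Inn}
\DeclareMathOperator{\out}{Out}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\partial \mathbb{D}}

\title{Critical values of inner functions \\ via a maximal inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F$ be an inner function of finite entropy. Ivrii and Kreitner showed that $F$ has radial and thick limits inside the unit disk almost everywhere for the singular measure of $F'$, and that the resulting singular value measure is continuous under stable convergence. We give a short proof of these results. It rests on a weak-type inequality, valid throughout the Smirnov class, which bounds $F'$ along the radii that lead to most of the critical points.
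\end{abstract}

\section{Introduction}

Write $\D$ for the unit disk and $m$ for the normalized Lebesgue measure on $\T$. A holomorphic map $F: \D \to \D$ is {\em inner} if its radial boundary values are unimodular $m$-a.e. In this paper, we give an elementary proof of the theorem of Ivrii and Kreitner \cite{IK} on the critical values of such maps.

\subsection{A motivating example}

The idea can be seen in the basic example of \cite{IK}, which after a rotation reads
$$
F_n(z) = \biggl ( \frac{c_n - z}{1 - c_n z} \biggr )^{n+1} \, \to \, F(z) = \exp \biggl ( - \frac{1+z}{1-z} \biggr ), \qquad c_n = 1 - \frac 1n.
$$
The critical point $c_n$ leaves every compact subset of the disk, so locally uniform convergence gives no immediate information about $F_n(c_n)$. Nor are the derivatives uniformly bounded, as $|F_n'(1)| \asymp n^2$. However, for $0 \le x \le c_n$ and $s = (1-c_n x)^{-1}$,
$$
|F_n'(x)| \, \le \, (n+1)(1-c_n^2) \, s^2 (1-s/n)^n \, \le \, 4 s^2 e^{-s} \, < \, 3.
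$$
Hence the critical value $F_n(c_n)$ lies within $3(1-r)$ of $F_n(rc_n)$, which tends to $F(r)$ for each fixed $0<r<1$. We will see that any stable sequence behaves in this way, once a small amount of critical mass is discarded.

\subsection{Inner functions of finite entropy}

A function $f \not\equiv 0$ in the {\em Smirnov class} is a product $f = BSO$ of a Blaschke product, a singular inner function and an outer function. We put $\inn f = BS$ and $\out f = O$, and denote the singular measure of $S$ by $\sigma(f)$. The inner factor is described by the finite measure
$$
\mu(f) = \sum_{f(c) = 0} (1-|c|) \cdot \delta_c + \sigma(f)
$$
on $\overline{\D}$, where the zeros are repeated according to multiplicity.

An inner function $F$ has {\em finite entropy}, written $F \in \mathscr J$, if $F'$ has finite non-tangential limits a.e.~and $\int_{\T} \log |F'| \, dm < \infty$. By the work of Ahern and Clark \cite{AC}, $F'$ then lies in the Smirnov class, so the {\em critical structure} $\mu_F = \mu(F')$ is defined. Following Ivrii \cite{Iv}, we say that $F_n \to F$ {\em stably} in $\mathscr J$ if
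$$
F_n \to F, \qquad \inn F_n' \to \inn F', \qquad \out F_n' \to \out F',
$$
locally uniformly in $\D$.

\subsection{Singular values}

The main result of \cite{IK} is the following:

\begin{theorem}[Ivrii--Kreitner]
\label{main}
Let $F \in \mathscr J$. At $\sigma(F')$-a.e.~$\zeta \in \T$, the limit $F(\zeta) = \lim_{r \to 1} F(r\zeta)$ exists and satisfies $|F(\zeta)| < 1$. Define the singular value measure of $F$ by
$$
\nu_F \, = \, F_*(\mu_F) \, = \, \sum_{c \in \crit F} (1-|c|) \cdot \delta_{F(c)} + F_*(\sigma(F')).
$$
Then $\nu_{F_n} \to \nu_F$ weakly whenever $F_n \to F$ stably in $\mathscr J$.
\end{theorem}

Ivrii and Kreitner also obtain limits in a stronger sense. A simply-connected domain $\Omega \subset \D$ is {\em thick} at $\zeta \in \T$ if, at some point of the unit circle, its Riemann map $\varphi: \D \to \Omega$ has non-tangential limit $\zeta$ and a finite non-zero angular derivative. A holomorphic function $F$ on $\D$ has {\em thick limit} $L$ at $\zeta$ if for each $\delta > 0$, some connected component of $\{ |F - L| < \delta \}$ is thick at $\zeta$. These components are simply-connected by the maximum principle.

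\begin{theorem}[Ivrii--Kreitner]
\label{thick}
If $F \in \mathscr J$, then $F(\zeta)$ is a thick limit of $F$ at $\sigma(F')$-a.e.~$\zeta \in \T$.
\end{theorem}

The only earlier proof that we know of is the original one. It starts from the theorem of \cite{Iv} that $\sigma(F')$ lives on countably many Beurling--Carleson sets, and obtains radial and thick limits by comparing $F$ with auxiliary inner functions that have prescribed critical structures. Continuity is then deduced from Theorem \ref{thick} and a formula for the critical structure of $F$ on a component of the pre-image of a Jordan domain. We use none of these results, and our proof of Theorem \ref{main} does not pass through Theorem \ref{thick}.

\subsection{A maximal inequality}

To each point $c$ of the {\em closed} unit disk, attach the convex region
$$
\Gamma(c) = \bigl \{ z \in \D : |z - c| < 2(1-|z|) \bigr \}.
$$
It contains $rc$ for all $0 \le r < 1$, and is a Stolz region when $|c| = 1$. The maximal function $f^*(c) = \sup_{\Gamma(c)} |f|$ is lower semi-continuous on $\overline{\D}$.

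\begin{theorem}
\label{maximal}
There is an absolute constant $C$ such that for every $f \not\equiv 0$ in the Smirnov class and every $M > 0$, the measure $\mu = \mu(f)$ satisfies
\begin{equation}
\label{eq:maximal}
\mu \bigl ( \{ f^* > M \} \bigr ) \, \le \, C \int_{\T} \log^+ \frac{|f|}{M} \, dm.
\end{equation}
In particular, $f^*$ is finite $\mu$-a.e.
\end{theorem}

For the derivatives of a stable sequence, the right side of (\ref{eq:maximal}) is uniformly small when $M$ is large, and one can argue as in the example.

Comparing two Poisson integrals by comparing the masses of balls is the classical approach to the relative Fatou theorem, for which see \cite{Doob, Wu}. The outer and singular parts of a derivative are also played against each other in \cite[Section 11]{IK}. What we add is that zeros and singular mass can be treated together, with a bound that involves only the tail of $\log|f|$.

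Theorems \ref{maximal} and \ref{main} are proved in Sections \ref{sec:background}--\ref{sec:continuity}, and Theorem \ref{thick} in Section \ref{sec:thick}.

\section{Background on inner functions}
\label{sec:background}

In this section, we fix notation and record two consequences of stable convergence. All measures are finite and positive, and $\|\tau\|$ denotes the total mass of $\tau$.

\subsection{Kernels}

For $z \in \D$, $w \in \overline{\D}$ and a measure $\tau$ on $\overline{\D}$, set
$$
K(z,w) = \frac{1-|z|^2}{|1-\overline{w} z|^2}, \qquad K_\tau(z) = \int K(z,w) \, d\tau(w).
$$
If $\tau$ lives on the unit circle, $K_\tau$ is its Poisson integral. The Green's function of the disk is
$$
G(z,w) \, = \, \log \biggl | \frac{1 - \overline{w} z}{z-w} \biggr | \, = \, - \frac 12 \log \Bigl ( 1 - (1-|w|^2) K(z,w) \Bigr ).
$$
The last expression shows that $k(z,w) = G(z,w)/(1-|w|)$ extends continuously to $w \in \T$, where it equals $K(z,w)$, and that $k \ge K/2$. Thus, for $f$ in the Smirnov class and $\mu = \mu(f)$,
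\begin{equation}
\label{eq:inner-part}
- \log |\inn f(z)| \, = \, \int k(z,w) \, d\mu(w) \, \ge \, \frac 12 K_\mu(z).
\end{equation}

\subsection{Angular derivatives}

Let $g: \D \to \D$ be holomorphic. The Schwarz lemma gives
\begin{equation}
\label{eq:schwarz}
1 - |g(z)| \ge \kappa_g (1-|z|), \qquad \kappa_g = \frac{1-|g(0)|}{1+|g(0)|}.
\end{equation}
We also use the following textbook result, see \cite[Chapter 4]{Sh}.

\begin{classical}[Julia--Carath\'eodory]
\label{JC}
For $q \in \T$, the following are equivalent:

{\em (i)} The quotient $(1-|g(z_j)|)/(1-|z_j|)$ is bounded along some sequence $z_j \to q$.

{\em (ii)} Both $g$ and $g'$ have finite non-tangential limits at $q$, and $|g(q)| = 1$.

\noindent In this case, $g(z_j) \to g(q)$ for any sequence as in {\em (i)}, $|g'(q)| = \lim_{r \to 1} \frac{1-|g(rq)|}{1-r} \ge \kappa_g$, and
\begin{equation}
\label{eq:julia}
\frac{|g(q) - g(z)|^2}{1-|g(z)|^2} \, \le \, |g'(q)| \cdot \frac{|q-z|^2}{1-|z|^2}, \qquad z \in \D.
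\end{equation}
\end{classical}

\begin{remark}
The Ahern--Clark factorization, which is needed to state Theorem \ref{main}, is itself a quick consequence. As in Dyakonov's reverse Schwarz--Pick inequality \cite{Dy}, take $g = F \in \mathscr J$ and integrate the logarithm of (\ref{eq:julia}) against $K(z,q)\,dm(q)$. The outer function $O$ with boundary modulus $|F'|$ is seen to satisfy
$|O(z)| \ge \frac{1-|F(z)|^2}{1-|z|^2} \ge |F'(z)|$, so that $F'/O$ is bounded, with unimodular boundary values.
\end{remark}

\subsection{Stable sequences}

\begin{lemma}
\label{stable}
If $F_n \to F$ stably in $\mathscr J$, then

{\em (a)} $\mu_{F_n} \to \mu_F$ weakly on $\overline{\D}$,

{\em (b)} $\log |F_n'| \to \log |F'|$ in $L^1(m)$.
\end{lemma}

Part (a) is well known. Part (b) is noted in \cite[Section 4]{Iv} for a particular approximating sequence, and the role of Julia's inequality in the semi-continuity of entropy is pointed out in \cite[Section 1.2]{IK}.

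\begin{proof}
(a) Applying (\ref{eq:inner-part}) at a point where $F' \ne 0$ shows that the masses $\|\mu_{F_n}\|$ are bounded. Let $\tilde\mu$ be a subsequential weak limit. By Hurwitz's theorem, $\tilde\mu = \mu_F$ in the open disk. If $F'(z) \ne 0$, then a fixed neighbourhood of $z$ carries no $\mu_{F_n}$-mass for large $n$, so we may pass to the limit in (\ref{eq:inner-part}) to get
$\int k(z, \cdot) \, d\tilde\mu = \int k(z, \cdot) \, d\mu_F$.
The restrictions of $\tilde\mu$ and $\mu_F$ to $\T$ therefore have the same Poisson integral, and $\tilde\mu = \mu_F$.

(b) Write $u_n = \log|F_n'|$ and $u = \log|F'|$. By (\ref{eq:julia}), for a.e.~$\zeta \in \T$,
$$
|F_n'(\zeta)| \, \ge \, \frac{1-|F_n(r\zeta)|}{1+|F_n(r\zeta)|} \cdot \frac{1+r}{1-r}, \qquad n \ge 1, \quad 0 \le r < 1.
$$
The case $r = 0$ bounds the $u_n$ uniformly from below. Letting $n \to \infty$ and then $r \to 1$ gives $\liminf u_n \ge u$ a.e. Hence $\int (u - u_n)^+ dm \to 0$ by dominated convergence. Since $\int u_n \, dm = \log|\out F_n'(0)|$ tends to $\int u \, dm$, Scheff\'e's argument applies:
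$$
\int |u_n - u| \, dm \, = \, 2 \int (u - u_n)^+ dm + \int (u_n - u) \, dm \, \to \, 0,
$$
which is the assertion.
\end{proof}

\section{Proof of the maximal inequality}
\label{sec:maximal}

Let $D(c,s)$ be the closed disk with centre $c$ and radius $s$. The Besicovitch covering theorem yields the usual weak-type bound for the centred maximal function with respect to an arbitrary measure \cite[Theorem 2.19]{Ma}:

\begin{classical}
\label{besicovitch}
There is an absolute constant $C_0$ such that for any measures $\mu, \tau$ in the plane and $\lambda > 0$,
$$
\mu \Bigl ( \bigl \{ c : \tau(D(c,s)) > \lambda \, \mu(D(c,s)) \text{ for some } s > 0 \bigr \} \Bigr ) \, \le \, C_0 \|\tau\| / \lambda.
$$
\end{classical}

\begin{proof}[Proof of Theorem \ref{maximal}]
Let $d\tau = \log^+(|f|/M) \, dm$. Since $\log (|\out f|/M) \le K_\tau$, the estimate (\ref{eq:inner-part}) gives
\begin{equation}
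\label{eq:basic}
\log \frac{|f(z)|}{M} \, \le \, K_\tau(z) - \frac 12 K_\mu(z), \qquad z \in \D.
\end{equation}
By Theorem \ref{besicovitch}, every $c \in \overline{\D}$ outside a set of $\mu$-measure at most $512 \, C_0 \|\tau\|$ satisfies
\begin{equation}
\label{eq:good}
\tau(D(c,s)) \le \frac{\mu(D(c,s))}{512}, \qquad \text{for all } s > 0.
\end{equation}
It suffices to show that $f^*(c) \le M$ for such $c$.

Fix $z \in \Gamma(c)$ and put $t = 1-|z|$. For $w \in \overline{\D}$, we have
$$
\max \bigl (t, |z-w| \bigr ) \, \le \, |1 - \overline{w} z| \, \le \, 2t + |z-w|.
$$
As $|z-c| < 2t$, the quantities $|1 - \overline{w} z|$ and $t + |w-c|$ agree up to a factor of 4. Therefore, $K_\tau(z)$ agrees up to a factor of 16 with
$$
(1-|z|^2) \int \frac{d\tau(w)}{(t+|w-c|)^2} \, = \, (1-|z|^2) \int_0^\infty \frac{2 \, \tau(D(c,s))}{(t+s)^3} \, ds,
$$
and likewise for $\mu$. From (\ref{eq:good}), we get $K_\tau(z) \le \frac{16^2}{512} K_\mu(z) = \frac 12 K_\mu(z)$. By (\ref{eq:basic}), $|f(z)| \le M$.
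\end{proof}

\section{Existence of radial limits}
\label{sec:radial}

\begin{proof}[Proof of Theorem \ref{main}: Radial limits]
Write $F' = BSO$ and $\sigma = \sigma(F')$. The Smirnov function $f = B S^{1/2} O$ has singular measure $\sigma/2$, so $f^* < \infty$ $\sigma$-a.e.~by Theorem \ref{maximal}. A singular inner function has radial limit 0 almost everywhere with respect to its own measure \cite[Theorem II.6.2]{Ga}. Hence for $\sigma$-a.e.~$\zeta$,
$$
|F'(r\zeta)| \, \le \, f^*(\zeta) \, |S(r\zeta)|^{1/2} \, \to \, 0, \qquad \text{as } r \to 1.
$$
At such a point, $F(\zeta)$ exists and $|F(\zeta) - F(r\zeta)| = o(1-r)$. By (\ref{eq:schwarz}),
$$
1 - |F(\zeta)| \, \ge \, \kappa_F (1-r) - o(1-r),
$$
and the right side is positive for $r$ close to 1.
\end{proof}

\section{Continuity of singular values}
\label{sec:continuity}

\begin{proof}[Proof of Theorem \ref{main}: Continuity]
Suppose $F_n \to F$ stably. Write $F_\infty = F$ and $\mu_n = \mu_{F_n}$ for $n \le \infty$. A convergent sequence in $L^1$ is uniformly integrable, so by Lemma \ref{stable}(b),
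$$
\eta(M) \, := \, \sup_{n \le \infty} \int_{\T} \log^+ \frac{|F_n'|}{M} \, dm \, \to \, 0, \qquad \text{as } M \to \infty.
$$
Fix $M > 0$ and $0 < r < 1$. The difference $|F_n(c) - F_n(rc)|$, which is defined $\mu_n$-a.e., never exceeds 2, and is at most $M(1-r)$ when $(F_n')^*(c) \le M$. By Theorem \ref{maximal}, any 1-Lipschitz function $\phi$ on $\overline{\D}$ satisfies
$$
\biggl | \int \phi \, d\nu_{F_n} - \int \phi(F_n(rc)) \, d\mu_n(c) \biggr | \, \le \, M(1-r) \|\mu_n\| + 2C\eta(M), \qquad n \le \infty.
$$
The continuous functions $c \mapsto \phi(F_n(rc))$ converge uniformly on $\overline{\D}$ to $\phi(F(rc))$, while $\mu_n \to \mu_F$ weakly by Lemma \ref{stable}(a). Consequently,
$$
\limsup_{n \to \infty} \, \biggl | \int \phi \, d\nu_{F_n} - \int \phi \, d\nu_F \biggr | \, \le \, 2M(1-r) \|\mu_F\| + 4C\eta(M).
$$
Letting $r \to 1$ and then $M \to \infty$ shows that the left side vanishes. Since Lipschitz functions are dense in $C(\overline{\D})$ and the masses are bounded, $\nu_{F_n} \to \nu_F$ weakly.
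\end{proof}

\begin{remark}
As $\nu_F(\T) = 0$, one may also test against bounded continuous functions on the open disk. The same proof, with $\phi$ a function of two variables, shows that the joint distributions of critical points and critical values $(\mathrm{id}, F_n)_* \, \mu_{F_n}$ converge to $(\mathrm{id}, F)_* \, \mu_F$.
\end{remark}

\section{Existence of thick limits}
\label{sec:thick}

In this section, we show that a star-shaped region on which $F'$ is bounded is thick at most points with respect to $\sigma(F')$.

\subsection{Two facts about thick domains}

The first lemma is a form of the known relation between angular derivatives, Green's functions and minimal thinness, see \cite{Bu} and \cite[Section 5]{IK}. The second expresses the familiar fact that thickness is a local property. We prove both directly.

\begin{lemma}
\label{criterion}
Let $\zeta \in \T$ and let $\Omega \subset \D$ be a simply-connected domain containing $\Gamma(\zeta)$. Let $\omega$ be the harmonic measure of $\Omega$ as seen from $0$, restricted to $\partial \Omega \cap \D$. If $\int K(w,\zeta) \, d\omega(w) < 1$, then $\Omega$ is thick at $\zeta$.
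\end{lemma}

\begin{proof}
Take a Riemann map $\varphi: \D \to \Omega$ with $\varphi(0) = 0$ and put $x_r = \varphi^{-1}(r\zeta)$. The Green's function of $\Omega$ satisfies
\begin{equation}
\label{eq:green}
\log \frac{1}{|x_r|} \, = \, G_\Omega(0, r\zeta) \, = \, \log \frac 1r - \int G(w, r\zeta) \, d\omega(w).
\end{equation}
For $w \in \D \setminus \Gamma(\zeta)$,
$$
|w - \zeta| \, \le \, |w - r\zeta| + (1-r) \, \le \, 2|w - r\zeta| + (1-|w|) \, \le \, 2|w - r\zeta| + \frac{|w-\zeta|}{2}.
$$
Thus $|w - \zeta| \le 4|w - r\zeta|$, and
$$
G(w, r\zeta) \, = \, \frac 12 \log \biggl ( 1 + \frac{(1-r^2)(1-|w|^2)}{|w - r\zeta|^2} \biggr ) \, \le \, 16 (1-r) K(w,\zeta).
$$
Dividing (\ref{eq:green}) by $1-r$ and using dominated convergence, we find
$$
\lim_{r \to 1} \frac{1-|x_r|}{1-|\varphi(x_r)|} \, = \, 1 - \int K(w,\zeta) \, d\omega(w) \, > \, 0.
$$
Now apply Theorem \ref{JC} to $\varphi$ at a limit point $q \in \T$ of the $x_r$.
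\end{proof}

\begin{lemma}
\label{localization}
Let $F$ be holomorphic on $\D$. If $\Omega$ is thick at $\zeta$ and $F(z) \to L$ as $z \to \zeta$ within $\Omega$, then $F$ has thick limit $L$ at $\zeta$.
\end{lemma}

\begin{proof}
Suppose the Riemann map $\varphi: \D \to \Omega$ has a finite angular derivative at $q$, with $\varphi(q) = \zeta$. The map $g(z) = \varphi((1-\varepsilon) q + \varepsilon z)$ satisfies $|g - \zeta|^2 \le |\varphi'(q)| \, \varepsilon/(1-\varepsilon)$ by (\ref{eq:julia}). Given $\delta > 0$, we may therefore choose $\varepsilon > 0$ so that $g(\D)$ lies in a component $U$ of $\{|F - L| < \delta\}$. Let $\psi: \D \to U$ be a Riemann map and $x_r = \psi^{-1}(g(rq))$. Then $\psi(x_r) \to \zeta$ and
$$
1 - |\psi(x_r)| \, = \, O(1-r) \, = \, O(1-|x_r|),
$$
where the last step is (\ref{eq:schwarz}) for $\psi^{-1} \circ g$. By Theorem \ref{JC}, $U$ is thick at $\zeta$.
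\end{proof}

\subsection{A star-shaped region}

\begin{proof}[Proof of Theorem \ref{thick}]
Fix $M > |F'(0)|$. Set $\sigma = \sigma(F')$, $d\tau = \log^+(|F'|/M) \, dm$,
$$
E = \bigl \{ \zeta \in \T : (F')^*(\zeta) \le M \bigr \}, \qquad \Omega = \bigl \{ z \in \D : |F'| < 2M \text{ on } [0,z] \bigr \}.
$$
The set $\Omega$ is open and star-shaped, and contains $\Gamma(\zeta)$ for each $\zeta \in E$. On $\Omega$, we have $|F(z) - F(rz)| \le 2M(1-r)$, so $F|_\Omega$ is a uniform limit of uniformly continuous functions. In particular, for $\zeta \in E$, $F(z) \to F(\zeta)$ as $z \to \zeta$ within $\Omega$.

\medskip

{\em Step 1.} We claim that
\begin{equation}
\label{eq:outside}
\int_E K(z,\zeta) \, d\sigma(\zeta) \, \le \, 32 \, K_\tau(z), \qquad z \in \D \setminus \Omega.
\end{equation}
Pick $a \in [0,z]$ with $|F'(a)| \ge 2M$. By (\ref{eq:basic}), $K_\sigma(a) \le 2K_\tau(a)$. Since $|z - a| \le 1-|a|$, and $a \notin \Gamma(\zeta)$ for $\zeta \in E$,
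$$
|z - \zeta| \ge \tfrac 12 |a - \zeta| \quad \text{for } \zeta \in E, \qquad |z - \zeta| \le 2|a - \zeta| \quad \text{for } \zeta \in \T.
$$
With $\rho = (1-|z|^2)/(1-|a|^2)$, these inequalities give
$$
\int_E K(z,\zeta) \, d\sigma(\zeta) \, \le \, 4\rho \, K_\sigma(a) \, \le \, 8\rho \, K_\tau(a) \, \le \, 32 \, K_\tau(z).
$$

{\em Step 2.} Let $\omega$ be as in Lemma \ref{criterion}, and let $A$ be the set of $\zeta \in E$ for which $\int K(w,\zeta) \, d\omega(w) \ge 1$. Integrating (\ref{eq:outside}) against $\omega$, we obtain
$$
\sigma(A) \, \le \, \int_E \int K(w,\zeta) \, d\omega(w) \, d\sigma(\zeta) \, \le \, 32 \int K_\tau \, d\omega \, \le \, 32 \, K_\tau(0) \, = \, 32 \, \|\tau\|.
$$
The last inequality is clear for the non-negative harmonic functions $K_\tau(rz)$, $r < 1$, and follows for $K_\tau$ by Fatou's lemma.

By Lemmas \ref{criterion} and \ref{localization}, $F(\zeta)$ is a thick limit at every $\zeta \in E \setminus A$. By Theorem \ref{maximal}, the rest of the circle has $\sigma$-measure at most $(C + 32) \|\tau\|$, which tends to 0 as $M \to \infty$.
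\end{proof}

\begin{remark}
The integral in Lemma \ref{criterion} is the value at 0 of the reduction of $K(\cdot, \zeta)$ onto $\D \setminus \Omega$. Hence $\D \setminus \Omega$ is minimally thin at each $\zeta \in E \setminus A$, and $F(\zeta)$ is also a minimal fine limit in the sense of potential theory. Step 2 is the balayage argument behind the Fatou--Na\"im--Doob theorem, see \cite{Doob} and \cite[Chapter 9]{AG}. Fang and He \cite{FH} recently applied that theorem to a related problem on semi-linear equations.
\end{remark}

\end{document}
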